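# Exact nucleation–percolation boundaries for failure in disordered solids

Claude

*Autonomous unpublished manuscript*

**Abstract.** A disordered solid fails by spatially random damage if local failures shed their load over a long enough range $R$. In the fiber bundle model, the range $R_c$ needed in a sample of side $L$ has been estimated numerically as $L^{2/3}$ in one dimension, $L^{0.85}$ in two, and a disorder-dependent power of $L$ in the brittle regime. We determine it analytically. We prove that $R_c\asymp L^{1-d/12}$ throughout the quasi-brittle and high-disorder regimes, which gives $11/12$ for $d=1$ and $5/6$ for $d=2$, and that $R_c\asymp L/\sqrt{\ln L}$ in the brittle regime. We also obtain the damage profile on these boundaries. Every region follows the equal load sharing collapse with its own time shift, and we compute the law of the field of shifts.

## I. Introduction

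Damage in a stressed solid may stay scattered until the end, or it may gather in one place and spread from there. Disorder favors the first outcome and stress concentration the second. The fiber bundle model contains both extremes, as equal load sharing [1,2] and local load sharing [3]. It can also interpolate between them, through a power-law redistribution [4] or a finite range $R$ [5].

Biswas, Roy and Ray [5] proposed the crossover range $R_c\sim L^{2/3}$ in one dimension, from the duration of the final avalanche. Roy, Biswas and Ray [6] then mapped the failure modes in the plane of range and disorder $\beta$. They separated nucleating from percolating modes by comparing the density of broken patches with that of random damage. They reported:

- $R_c\sim L^{2/3}$ in one dimension, for moderate and high disorder;
- $R_c\sim L^{0.85\pm0.01}$ in two dimensions;
- $R_c\sim L^{\zeta(\beta)}$ in the brittle region.

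Later simulations recovered the exponent $2/3$ under heterogeneous loading [7] and examined size effects at fixed interaction [8], as had been done for fuse networks [9]. To our knowledge, none of these boundaries has been derived from the microscopic dynamics.

Here we derive them. The main exponent can be anticipated by a heuristic argument. Among $N=L^d$ fibers, the longest-wavelength fluctuation of the thresholds has size $N^{-1/2}$, and it acts as a persistent force on the stress field. Redistribution erases a perturbation of this wavelength in $(L/R)^2$ steps. A perturbation made $l$ steps before the collapse shifts the local collapse time in proportion to $l^2$. Summing over $l\lesssim(L/R)^2$ gives shifts of order $(L/R)^6N^{-1/2}$, which reach one step at $R\sim L^{1-d/12}$.

Two ideas in this picture have precedents. Quenched disorder is known to control spinodal instabilities in random magnets [10], and fronts set by local ignition times are familiar in combustion [11].

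## II. Model

The fibers occupy a periodic lattice of side $L$ in dimension $d=1$ or $2$. Their thresholds $x_i$ are independent, with a density $p$ that is smooth and positive on $[x_0,x_1]\subset[0,\infty)$. Define

$$S(\sigma)=\mathrm{Prob}(x_i>\sigma),\qquad F(\sigma)=\sigma S(\sigma),\qquad m(\sigma)=\sigma p(\sigma)/S(\sigma),$$

and assume $m'>0$. There are two cases.

- **Quasi-brittle:** $m(x_0)<1$. Then $x_c$ solves $m(x_c)=1$, and $\alpha=m'(x_c)$.
- **Brittle:** $m_0=m(x_0)>1$. Then $x_c=x_0$.

In both cases put $U_c=S(x_c)$ and $F_c=F(x_c)=\max F$.

The distribution of Ref. [6] is $p\propto1/x$ on $[10^{-\beta},10^\beta]$. It is brittle below the known value $\beta_1=1/(2\ln10)$ [12]. For every $\beta>\beta_1$, however large, it is quasi-brittle in the above sense, with $U_c=\beta_1/\beta$. The uniform distribution of Ref. [5] is also covered.

The load of a broken fiber is shared equally among the survivors in a window around it.

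- **Rule I** ($d=1$): the window extends to the $R$th survivor on each side, as in Refs. [5,6]. If fewer than $2R$ survive, all of them share.
- **Rule II** ($d=1,2$): the window is the interval or square of half-width $R$. If it holds no survivor, it is enlarged concentrically until it does.

Time $n$ counts scans of the lattice, as in Ref. [5]. Initially $\sigma_0\equiv x_0$. Scan $n$ breaks all overloaded fibers, so the survivors have indicator $\eta_n(i)=1[x_i>\sigma_n(i)]$ and the new failures are $f_n=\eta_{n-1}-\eta_n$. Redistribution then gives $\sigma_{n+1}$. For bookkeeping, broken sites in a window receive the same stress increment as survivors.

If a scan breaks nothing, it is *idle*, and all stresses rise by $\Delta s_n=\varepsilon\le N^{-2}$. Otherwise $\Delta s_n=0$. Our estimates are uniform in $\varepsilon$, so they include quasi-static loading.

Let $U$ be the surviving fraction and $n_p$ the number of broken clusters per site. Let $n_r(U)$ be the limiting value of $n_p$ for independent damage, so that $n_r=U(1-U)$ in $d=1$. We remove the fibers of each scan in random order and measure the area between the two curves,

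$$\mathcal D=\frac1N\sum_{\text{failures}}|n_p-n_r(U)|.$$

## III. Results

### A. The $R$–$\beta$ plane

Under equal load sharing at the critical load, a scan maps $\sigma$ to $\Gamma(\sigma)=F_c/S(\sigma)$. This map has an Abel function [13]. It is an increasing $C^1$ function $H$ on $(x_c,\infty)$ with $H(\Gamma(\sigma))=H(\sigma)+1$ and $H(x_1)=0$. As $u=\sigma-x_c\downarrow0$,

$$H'=\frac{2+O(u)}{\alpha u^2}\ \ \text{(quasi-brittle)},\qquad H'=\frac{1+O(u)}{u\ln m_0}\ \ \text{(brittle)}.\tag{1}$$

The function $U_*(t)=S(H^{-1}(t))$ is the mean-field collapse in continuous time. It decreases from $U_c$ at $t=-\infty$ and vanishes for $t\ge0$.

Put $R_0=L^{1-d/12}$ in the quasi-brittle case and $R_0=L/\sqrt{\ln N}$ in the brittle case.

**Theorem.** *Let $L\to\infty$ with $R/L\to0$ and $R/R_0\to\lambda\in(0,\infty]$. There are a random time $t_L$ and a random field $T_L$ such that the local survival probability satisfies*

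$$S(\sigma_n(i))=\begin{cases}U_n+o(1),&U_n\ge U_c,\\ U_*\big(n-t_L+T_L(i/L)\big)+o(1),&U_n<U_c,\end{cases}\tag{2}$$

*in probability, uniformly in $n$ and $i$. The field $T_L$ converges in law, in the uniform norm, to a continuous field $T$ on the unit torus. If $\lambda=\infty$, then $T=0$. Otherwise:*

*(a) In the quasi-brittle case,*

$$T(x)=\alpha\sqrt v\left(\frac{3\varrho^2}{2\pi^2\lambda^2}\right)^{3}\sum_{k\in\mathbb Z^d\setminus0}\frac{\gamma_k\,e^{2\pi ik\cdot x}}{|k|^6},\qquad v=\int_{x_0}^{x_c}\frac{\sigma^2p}{S^2}\,d\sigma .\tag{3}$$

*Here $\varrho=U_c$ for Rule I and $\varrho=1$ for Rule II. The $\gamma_k$ are standard complex Gaussians, independent except that $\gamma_{-k}=\bar\gamma_k$.*

*(b) In the brittle case, $T(x)=\log_{m_0}P_\theta(x-x_*)$. Here $x_*$ is uniform on the torus, and $P_\theta$ is the periodized Gaussian density with variance $\theta=\lambda^2/(3\ln m_0)$ per coordinate.*

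Define

$$\mathcal D_0=\int_0^{U_c}\Big|n_r(U)-\frac U{U_c}n_r(U_c)\Big|\,dU .$$

This equals $U_c^3/6$ in $d=1$. It is also positive in $d=2$, where $n_r(U)=O(U^4)$ by Peierls' argument.

**Corollary.** *If $\lambda=\infty$, then $\mathcal D\to0$. If $L\to\infty$ and then $\lambda\to0$, then $\mathcal D\to\mathcal D_0$. Fix any tolerance in $(0,\mathcal D_0)$, and let $R_c$ be the largest $R\le L/\ln\ln L$ at which $\mathbb E\mathcal D$ exceeds it. Then $cR_0\le R_c\le CR_0$ for large $L$, with constants $c,C>0$.*

### B. Balance of loads

We write $\langle g\rangle$ for the lattice average, $g^\circ=g-\langle g\rangle$, and $\hat g(k)=\langle g\,e^{-2\pi ik\cdot i/L}\rangle$. The maximum norm is $\|g\|$. The local oscillation $\operatorname{osc}g$ is the largest difference of $g$ over distances up to $C_0R$, with $C_0$ a large constant. Set

$$\bar\sigma_n=\langle\sigma_n\rangle,\quad\delta_n=\sigma_n^\circ,\quad u_n=\bar\sigma_n-x_c,\quad\tau=N^{1/6},\quad\nu=R^{-d/2}\ln N,\quad r_n=\nu+\operatorname{osc}\sigma_n .$$

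The symbol $\lesssim$ hides a constant, and $\prec$ hides a power of $\ln N$. Bounds hold for all indices simultaneously, with probability tending to one. Note that $(L/R)^2\lesssim\tau$, $N^{-1/2}=\tau^{-3}$ and $\nu\prec\tau^{-5/2}$.

Until Sec. III D we stop when some stress exceeds $x_c+c_0$, with $c_0$ a small constant. Thus $S$ stays bounded below. We use three standard facts.

*Counting.* The Dvoretzky–Kiefer–Wolfowitz inequality controls the number of thresholds above any level, in every box of side $O(R)$, to within $O(\nu R^d)$. Hence, for such a box $B$ near $i$,

$$\textstyle\sum_B\eta_n=|B|\,S(\sigma_n(i))+O(r_nR^d).\tag{4}$$

*Martingales.* The stress $\sigma_n$ is known before scan $n$. So $Z_n=\eta_n/S(\sigma_n)$ is a martingale at each site, with conditionally independent increments $\Delta Z_n=Z_n-Z_{n-1}$. For polynomially many arrays of predictable weights $|c_t(j)|\le1$, Freedman's inequality [14] gives

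$$\Big|\sum_{t\le n,\,j}c_t(j)\Delta Z_t(j)\Big|\lesssim\sqrt{V\ln N}+\ln N,\qquad V=\sum_{t\le n,\,j}|c_t|^2(\sigma_t-\sigma_{t-1})(j).\tag{5}$$

In particular, every Fourier coefficient of $Z_n-1$ is $\prec N^{-1/2}$.

*Random walks.* Let $K_\sigma$ be convolution with the uniform law on $[-w,w]^d$, rounded to the lattice. Here $w=R/S(\sigma)$ for Rule I and $w=R+\frac12$ for Rule II. This kernel is Lipschitz in $\sigma$ in the $\ell^1$ norm, and

$$|\hat K_\sigma(k)|\le\big(1+c(R|k|/L)^2\big)^{-1/2},\qquad\textstyle\sum_k|\hat K_\sigma|\prec(L/R)^d.$$

For a product $\mathcal K_l$ of $l$ such operators and $\langle g\rangle=0$,

$$\|\mathcal K_lg\|\lesssim e^{-cl/\tau}\|g\|,\qquad\operatorname{osc}\mathcal K_lg\lesssim e^{-cl/\tau}\min\{(1+l)^{-1/2}\|g\|,\ \operatorname{osc}g\}.\tag{6}$$

Define the activity $a_n(i)$ as $\Delta s_n$ plus $R^{-d}$ times the number of failures of scan $n$ within distance $C_0R$ of $i$. The cumulative number of these failures follows $1-S(\bar\sigma_n)$, by the counting bound. Summation by parts therefore gives, for nondecreasing $h_t\ge0$,

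$$\sum_{n'<t\le n}h_t(a_t+a_{t-1})\lesssim\sum_{n'<t\le n}h_t(\bar\sigma_t-\bar\sigma_{t-2})+h_n\big(\nu+\max_{t\le n}\|\delta_t\|\big).\tag{7}$$

**Lemma 1.** *Let $\rho_n(i)=(K_{\sigma_n(i)}S(\sigma_n))(i)$ and $\Lambda_n=\rho_n\sigma_{n+1}$. Then*

$$\Lambda_n=x_0+\sum_{t\le n}(\rho_t\Delta s_t+E_t)+M_n,\qquad M_n(i)=-\sum_{t\le n}\sigma_t(i)\,K_{\sigma_t(i)}\big(S(\sigma_t)\Delta Z_t\big)(i).$$

*Here $\|M_n\|\lesssim\nu$. Over the time intervals used below, $\sum|E_t|\lesssim\sum(r_t+r_{t-1})(a_t+a_{t-1})+\nu^2$.*

*Proof.* Fix $i$ and write $K=K_{\sigma_t(i)}$ and $S_t=S(\sigma_t)$. We use three identities, each valid up to an error of the stated size.

First, (4) gives $\rho_t(\sigma_{t+1}-\sigma_t)=\rho_t\Delta s_t+\sigma_tKf_t+O(r_ta_t)$. Under Rule I there is a further error, from failures within $O(Rr_t)$ of the two ends of the window. These zones are predictable, and their expected number of failures is $O(Rr_ta_{t-1})$. Each failure has weight $O(1/R)$, so (5) bounds the total as claimed.

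Second, $f_t=Z_{t-1}(S_{t-1}-S_t)-S_t\Delta Z_t$. Near $i$, the difference $S_{t-1}-S_t$ equals $\sigma_t-\sigma_{t-1}$ times a factor that is constant up to $O(r_t+r_{t-1})$. Moreover, $\sigma_t-\sigma_{t-1}$ is $\Delta s_{t-1}$ plus a sum of window indicators with coefficients $O(R^{-d})$. Applying (4) to each window replaces $Z_{t-1}$ by 1 under $K$.

Third, $K-K_{\sigma_{t-1}(i)}$ has zero mass and $\ell^1$ norm $O(a_{t-1})$. Hence $K(S_{t-1}-S_t)=\rho_{t-1}-\rho_t+O(r_{t-1}a_{t-1})$.

Insert these in $\Lambda_t-\Lambda_{t-1}=\rho_t(\sigma_{t+1}-\sigma_t)-\sigma_t(\rho_{t-1}-\rho_t)$ and sum. The bound on $M$ is (5). ∎

**Lemma 2.** *Every Fourier coefficient of $\delta_{n'}(Z_n-1)$ is $\prec N^{-1/2}(\tau\|\delta_{n'}\|)^{1/2}$.*

*Proof.* It suffices to show $\sum_k|\hat\delta(k)|\prec(\tau\|\delta\|)^{1/2}$, for which we adapt an argument of Zygmund [15]. Up to a constant, $\sigma$ is a sum of at most $N$ window indicators with coefficients $O(R^{-d})$. Let $D$ be a product of difference operators with steps $h_a$ in a nonempty set of directions $a$. Then $\langle|D\delta|\rangle\lesssim\prod(h_a/R)$, and so $\langle|D\delta|^2\rangle\lesssim\|\delta\|\prod(h_a/R)$.

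Consider the modes with $|k_a|\asymp Q_a$ in these directions and zero in any other. Choose $h_a\asymp L/Q_a$ so that the multiplier of $D$ is bounded below on them. By Parseval and Cauchy–Schwarz, they contribute $\lesssim(\|\delta\|(L/R)^d)^{1/2}$. There are $O(\ln^dN)$ such dyadic blocks. ∎

The remaining formulas of this subsection concern the quasi-brittle case. Let $\omega_n=\tau^{-5/2}\ln^CN+\max_{t\le n+1}\|\delta_t\|^2$. By Lemma 2, the total load per site is

$$\mathcal F_n=\langle\eta_n\sigma_{n+1}\rangle=S(\bar\sigma_n)\bar\sigma_{n+1}+O(\omega_n).$$

This load never decreases. It grows only in idle scans, where it equals $F(\bar\sigma_n)+O(\omega_n)$. In the scan in which $\bar\sigma$ crosses $x_c$, it is at least $F_c-O(\omega_n)$. With $u^+=\max(u,0)$, it follows that

$$\mathcal F_n=F(\min(\bar\sigma_n,x_c))+O(\omega_n),\qquad u_{n+1}-u_n=\tfrac\alpha2(u_n^+)^2+O\big((u_n^+)^3+\omega_n\big).\tag{8}$$

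Next, expand $\sigma_{n+1}=\Lambda_n/\rho_n$ about the mean. With $K_n=K_{\bar\sigma_n}$,

$$\delta_{n+1}=m_nK_n\delta_n+\Phi_n,\qquad\Phi_n=\Lambda_n^\circ/S(\bar\sigma_n)+\Xi_n.\tag{9}$$

The multiplier is $m_n=\langle\Lambda_n\rangle p(\bar\sigma_n)/S(\bar\sigma_n)^2=m(\bar\sigma_n)+O((u_n^+)^2+\omega_n)$. The remainder has mean zero and satisfies

$$\|\Xi_n\|\lesssim\|\delta_n\|(\|\delta_n\|+\|\Lambda_n^\circ\|),\qquad\operatorname{osc}\Xi_n\lesssim\|\delta_n\|(r_n+\|\Lambda_n^\circ\|).$$

Since $\|\delta_{n+1}\|\lesssim\|\delta_n\|+\|\Lambda_n^\circ\|$, the quantity $\omega_n$ is controlled by data up to time $n$. The bounds below can therefore be proved by induction on $n$.

### C. Derivation of the phase boundaries

#### 1. Quasi-brittle (A–C) and high-disorder (F–E) boundaries

The letters are those of Ref. [6]. We follow the bundle in four steps.

**Step 1: stable loading.** Let $u_0=\tau^{-15/16}$, and let $n_0$ be the first scan with $u_n>-u_0$. We claim that for $n\le n_0$,

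$$\|\Phi_n\|\lesssim\nu,\qquad\|\delta_n\|\lesssim\nu/|u_n|,\qquad r_n\lesssim\nu/|u_n|^{1/2}.\tag{10}$$

Put $\Phi_n^*=\nu+\max_{t\le n}\|\Phi_t\|$. Assume inductively that $\Phi^*_{n-1}\le\tau^{-9/4}$ and that $\|\delta_t\|\le\tau^{-5/4}$ for $t\le n$. Then $\omega_t\prec\tau^{-5/2}$ and $m_t\le1-c|u_n|$ for $t<n$. Iterating (9) with (6) gives

$$\|\delta_n\|\lesssim\Phi^*_{n-1}/|u_n|,\qquad r_n\lesssim\Phi^*_{n-1}/|u_n|^{1/2}.$$

Lemma 1 and (7) then yield

$$\Phi_n^*\le C\nu+C\sum_{t\le n}\Phi^*_{t-1}\Big(\frac{\Delta s_t}{|u_t|}+\frac{\bar\sigma_t-\bar\sigma_{t-2}}{|u_t|^{1/2}}\Big)+o(1)\,\Phi^*_{n-1}.$$

The weights in parentheses have bounded sum, by (8), since $\Delta s_t=(\mathcal F_t-\mathcal F_{t-1})/U_t$ and $F'=O(|u|)$. Gronwall's inequality gives (10) and closes the induction.

**Step 2: the random force.** For $n\le n_0$ and $k\ne0$, we claim

$$\hat\Phi_n(k)=\xi_n(k)+O(\mathcal E),\qquad\xi_n=-\sum_{t\le n}\bar\sigma_t\Delta\hat Z_t,\qquad\mathcal E=|k|^2N^{-1/2}(R/L)^c\ln^CN,\tag{11}$$

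for some $c>0$. For $|k|>L/R$ this follows from (5) and (10), so let $|k|\le L/R$.

Put $\varphi(i)=e^{-2\pi ik\cdot i/L}$. Let $Q_t\varphi(j)$ be the mean of $\varphi$ over the survivors in the window of $j$. Conservation of load gives the exact identity

$$\langle\varphi\eta_n\sigma_{n+1}\rangle=Y_n+\sum_{t\le n}(\hat K_t-1)\langle\varphi\sigma_tf_t\rangle+J_n,\tag{12}$$

where

$$Y_n=\sum_{t\le n}\hat\eta_t\Delta s_t,\qquad J_n=\sum_{t\le n}\big\langle\sigma_tf_t\,(Q_t-K_t)\varphi\big\rangle .$$

*The flux $J_n$.* By (4) and summation by parts in space,

$$|(Q_t-K_t)\varphi|\lesssim(R|k|/L)\,r_t+(R|k|/L)^2\|\delta_t\|.$$

By (7) and (10), $\sum r_t\langle f_t\rangle\lesssim\nu$ and $\sum\|\delta_t\|\langle f_t\rangle\prec\nu$. Thus $J_n\prec|k|N^{-1/2}(R/L)^{1-d/2}+\mathcal E$, which is enough for $d=1$.

For $d=2$ we need a cancellation. Put $\zeta=\tau^{-1/20}$. Scans with $|u_t|\le\zeta$ contribute $\prec|k|N^{-1/2}\zeta^{1/2}$. Divide the others into blocks in which $\bar\sigma$ advances by $1/\tau$.

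Over two consecutive blocks, $m_t$ varies by $O(1/\tau)$. By Lemma 1 and (5), $\Phi_t$ varies by $\prec\nu\tau^{-1/2}$. The memory of (9) is $\prec1/\zeta$ scans, whereas a block contains at least $\tau$ scans. Hence $\delta_t$ varies by $\prec\nu\tau^{-1/2}/\zeta$ within a block.

Now $(Q_t-K)\varphi=\varphi\,K'\eta_t/K\eta_t$, where the kernel $K'(z)=K(z)(\varphi(z)-\hat K(k))$ has zero mass and entries $O(R^{-d}R|k|/L)$. Write $\eta_t=S(\sigma_t)Z_t$. Then (5) and the bound on $\delta_t$ show that $K'\eta_t$ varies by $\prec(R|k|/L)\nu\tau^{-1/2}/\zeta$ within a block. Also, $\sigma_t/K\eta_t$ is constant in the block up to $O(1/\tau)$. Freezing both factors in every block costs $O(\mathcal E)$ in total.

Let $\eta'$ and $\eta''$ be the initial and final configurations of a block. The block now contributes a bounded multiple of

$$\sum_q\hat K'(q)\,\hat\eta'(q)\,(\hat\eta'-\hat\eta'')(k-q).$$

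The term $q=0$ vanishes. The terms $q=k$, summed over blocks, are $\prec(R|k|/L)^2\nu$. For the other terms, use $\eta-S(\bar\sigma)=S(\bar\sigma)(Z-1)+O(\|\delta\|)$, Parseval, and $\sum_q|\hat K'|\prec(L/R)^2$. They total $\prec\nu^2/\zeta^2$ per block, hence $\prec\tau^{-39/10}$ in all. Thus $J_n=O(\mathcal E)$ in $d=2$ as well.

*The remaining terms.* Summation by parts in time shows that the middle term of (12) is $(1-\hat K_n)\bar\sigma_n\hat\eta_n+O(\mathcal E)$. We have $\|\delta\|^2\prec\tau^{-25/8}$, and Lemma 2 controls the products. So, with $S$ and $p$ evaluated at $\bar\sigma_n$,

$$\langle\varphi\eta_n\sigma_{n+1}\rangle=\bar\sigma_n\hat\eta_n+S\hat\delta_{n+1}+O(\mathcal E),\qquad\hat\eta_n=S\hat Z_n-p\hat\delta_n+O(\mathcal E).$$

Equation (12) becomes

$$\hat\Phi_n=Y_n/S-\bar\sigma_n\hat Z_n+O(\mathcal E).\tag{13}$$

The quantity $Y$ changes only in idle scans. There $\delta_{t+1}=\delta_t$, so $\hat\delta_t=\hat\Phi_t/(1-m_t\hat K_t)$. Substitution gives

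$$Y_t-Y_{t-1}=\big(S\hat Z_t-pY_t/S+O(\mathcal E)\big)\Delta\chi_t,\qquad\Delta\chi_t=\frac{\Delta s_t}{1-m_t\hat K_t}.$$

By (8) and $F'=S(1-m)$, the sum $\sum\Delta\chi_t$ is bounded, and

$$C_n:=\sum_{t\le n}\Delta\chi_t-(\bar\sigma_{n+1}-x_0)\prec(R|k|/L)^2+\tau^{-5/8}.$$

Compare $Y_n$ with $Y_n^0=S(\bar\sigma_n)\sum_{t<n}\hat Z_t(\bar\sigma_{t+1}-\bar\sigma_t)$, and put $X_t=S\hat Z_t-pY_t^0/S$. Then $Y_n^0=\sum_{t\le n}X_t(\bar\sigma_{t+1}-\bar\sigma_t)+O(\mathcal E)$. Therefore

$$Y_n-Y_n^0=\sum_{t\le n}X_t(C_t-C_{t-1})-\sum_{t\le n}\frac pS(Y_t-Y_t^0)\Delta\chi_t+O(\mathcal E).$$

Sum the first term by parts. The increment of $X_t$ is $S\Delta\hat Z_t$ plus a term $\prec N^{-1/2}(\bar\sigma_t-\bar\sigma_{t-1})$, and $C_{t-1}$ is predictable. So (5) bounds this term by $O(\mathcal E)$. Gronwall's inequality gives $Y_n=Y_n^0+O(\mathcal E)$, and (13) is then (11).

Finally, $\xi_n(k)$ is a martingale with single-fiber jumps $O(1/N)$, and $\mathbb E|\xi_{n_0}(k)|^2\lesssim1/N$. The contribution of fiber $j$ to $N^2$ times its conditional variance is

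$$\int_{x_0}^{\min(x_j,x_c)}\sigma^2pS^{-3}\,d\sigma+o(1).$$

These integrals are independent, with mean $v$. By the law of large numbers and the martingale central limit theorem, the variables $\sqrt N\,\xi_{n_0}(k)$ converge jointly to $\sqrt v\,\gamma_k$.

**Step 3: passage through the critical point.** Let $u_1=\tau^{-\kappa}$, with a small constant $\kappa$ fixed in Step 4. Let $n_1$ be the first scan with $u_n\ge u_1$.

Write $\Phi_n=\Psi_n$ for $n<n_0$. For $n\ge n_0$ write $\Phi_n=\Psi_n+\Theta_n+\Xi_n$, where

$$\Psi_n=\frac{(\Lambda_{n_0}+M_n-M_{n_0})^\circ}{S(\bar\sigma_n)},\qquad\Theta_n=\frac{\sum_{n_0<t\le n}(\rho_t\Delta s_t+E_t)^\circ}{S(\bar\sigma_n)}.$$

By (5), (10) and (11), we have $\|\Psi\|\prec\tau^{-5/2}$ and $|\hat\Psi(k)|\prec|k|^2\tau^{-3}$. For $n_0\le n\le n_1$,

$$\hat\Psi_n(k)=\xi_{n_0}(k)+O\big(\mathcal E+N^{-1/2}u_1^{1/2}\ln^CN\big).\tag{14}$$

Summing the Fourier series and taking a weighted geometric mean of the two bounds gives

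$$e^{cl/\tau}\|\mathcal K_l\Psi\|\prec\min\{\tau^{-5/2},\ \tau^{-1}(1+l)^{-2}\}\le\tau^{-17/8}(1+l)^{-1/2}.\tag{15}$$

By (6), the oscillation gains a further factor $(1+l)^{-1/2}$.

Put $y_n=1/\tau+u_n^+$. We prove inductively that, for $n\le n_1$,

$$\|\delta_n\|\le y_n^{8/5},\qquad r_n\le\tau^{-1/9}y_n^2.\tag{16}$$

Iteration of (9) gives

$$\delta_n=\sum_{l\ge0}G_l\,\mathcal K_l\Phi_{n-1-l},\qquad G_l=m_{n-l}\cdots m_{n-1}.$$

Under (16), $\omega_t\ll u_t^2$ once $u_t\ge\tau^{-6/5}$. From then on, (8) shows that no scan is idle and that

$$m_t=(u_{t+1}/u_t)^2\big(1+O(u_t^2+\omega_t/u_t)\big).$$

These relative errors sum to $o(1)$. Consequently, if $u_{n-l}\ge\tau^{-6/5}$,

$$G_l=(1+o(1))\Big(\frac{u_n}{u_{n-l}}\Big)^2,\qquad\frac1{u_{n-l}}=\frac1{u_n}+(1+o(1))\frac{\alpha l}2 .\tag{17}$$

Earlier factors $m_t$ are at most $1+C\tau^{-6/5}$, and the exponential in (6) absorbs them. For all $l$ we may therefore use

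$$G_l\lesssim(1+u_n^+l)^2e^{o(l/\tau)},\qquad y_{n-l}\lesssim\frac1\tau+\frac{u_n^+}{1+u_n^+l}.$$

The total stress applied by loading after $n_0$ is $O(u_0^2)$. Lemma 1, (7) and (16) then give

$$\|\Theta\|\lesssim\tau^{-3-1/25}+\tau^{-1/9}y^3,\qquad\|\Xi\|\lesssim u_1^{1/5}y^3,\qquad\operatorname{osc}\Xi\lesssim\tau^{-1/9}u_1^{3/5}y^3.$$

Summing over $l$ with (6) and (15), we obtain the following bounds, up to powers of $\ln N$.

| Force | Contribution to the norm of $\delta_n$ | Contribution to $\operatorname{osc}\delta_n$ |
|---|---|---|
| $\Psi$ | $\tau^{-13/8}+y_n^2$ | $\tau^{-17/8}+\tau^{-1/2}y_n^2$ |
| $\Theta$ | $\tau^{-1/25}y_n^2$ | $\tau^{-1/2}y_n^2+\tau^{-1/9}y_n^{5/2}$ |
| $\Xi$ | $u_1^{1/5}y_n^2$ | $\tau^{-1/9}u_1^{3/5}y_n^2$ |

Every entry beats (16) by a power of $N$, so the induction closes.

At $n=n_1$, the contributions of $\Theta$ and $\Xi$ are $o(u_1^2)$. By (15), so are the terms of $\Psi$ with $l<\tau^{1/2}$ or $l>\tau\ln^2N$. For the remaining terms, (17) gives $G_l/u_{n_1}^2=(1+o(1))(\alpha l/2)^2$, and

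$$\textstyle\sum_{l\ge8}l^2|\hat{\mathcal K}_l(k)|\lesssim(L/R|k|)^6.$$

The errors in (14) thus contribute $o(1)$ to $\delta_{n_1}/u_1^2$. The modes of $\xi$ with $|k|>k_0$ contribute $O(k_0^{d-6})$ in probability. If $\lambda=\infty$, all contributions vanish.

If $\lambda<\infty$ and $k$ is fixed, then in this range of times

$$1-\hat K_t(k)\sim\mu_k=\frac{2\pi^2}3\Big(\frac{R|k|}{\varrho L}\Big)^2,\qquad\sum_ll^2\hat{\mathcal K}_l(k)\sim\frac2{\mu_k^3}.$$

Define $t_L=n_1-H(\bar\sigma_{n_1})$ and $T_L=H(\sigma_{n_1})-H(\bar\sigma_{n_1})$. By (1),

$$T_L=\frac{2\delta_{n_1}}{\alpha u_{n_1}^2}+o(1),\qquad\hat T_L(k)=\frac{\alpha\,\xi_{n_0}(k)}{\mu_k^3}+o(1).$$

Step 2 now gives the limit (3).

**Step 4: acceleration.** We claim that, until some stress exceeds $x_c+c_0$,

$$H(\sigma_n(i))=n-t_L+T_L(i/L)+o(1).\tag{18}$$

Assume inductively that this holds with error at most 1, and put $\bar u_n=\max_i\sigma_n(i)-x_c$. By (1), this step lasts $O(1/u_1)$ scans, and $\sum\bar u_n\lesssim\ln(1/u_1)$.

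Let $\bar r_n=\max_{n_1-1\le t\le n}r_t$. Lemma 1 gives $\|\Lambda_n-\Lambda_{n_1}\|\lesssim\nu+\bar r_n\bar u_n$. Step 3 gives $\|\Lambda_{n_1}^\circ\|\lesssim\tau^{-1/9}$ and $|\langle\Lambda_{n_1}\rangle-F_c|\prec u_1^4$. Taking differences between nearby sites in $\sigma_{n+1}=\Lambda_n/\rho_n$, we find

$$\bar r_{n+1}\le(1+C\bar u_n)\,\bar r_n+C\tau^{-1/9}.$$

Hence $\bar r_n\lesssim u_1^{-C}\tau^{-1/9}$, with $C$ independent of $\kappa$. Choose $\kappa$ so small that this is at most $u_1^4$.

Then $|\sigma_{n+1}-\Gamma(\sigma_n)|\prec u_1^4$ at every site. Since $H'\lesssim u_1^{-2}$, the accumulated error in $H$ is $\prec u_1$. This proves (18).

#### 2. Brittle (B–D) boundary

Here $\sigma$ starts at a repelling fixed point of $\Gamma$. Write $\ell=\ln N$ and $K=K_{x_0}$, and note that $N/R^d\lesssim\ell$.

The first failures converge to a sequence of Galton–Watson trees with Poisson$(m_0)$ offspring, and one of these survives. We may therefore choose a scan $n'$ whose number of failures $g$ tends slowly to infinity. With high probability, these failures lie within $o(L)$ of a uniform site $Lx_*$, at most $\ell$ fibers have broken, and loading has added at most $\ell/N$ to the stress.

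Let $h_n=\ell(1-U_n)+\ell/N$. Up to constants, $h_n$ bounds the excess stress, the locally broken fraction, and the relative change of every window. Hence

$$f_{n+1}=m_0Kf_n+\text{noise}+\text{error}.$$

The noise is conditionally centered and independent over sites, with total variance $O(\sum_if_n)$. The error has $\ell^1$ norm $O(h_n\sum_if_n)$.

Follow $\phi_t=f_{n'+t}/(gm_0^t)$ until $gm_0^t$ reaches $N\ell^{-6}$. This happens at $t_1\sim\ell/\ln m_0$; put $n_1=n'+t_1$. The normalized errors have total $\ell^1$ norm $O(\ell^{-5})$. The normalized noise at time $t$ has variance $O(m_0^{-t}/g)$. By Doob's inequality, the mass of $\phi_t$ stays $1+o(1)$.

Now iterate the recursion for $NK^2\phi_t$ with $t\ge t_1/2$. There are four contributions.

- The errors contribute $O(\ell^{-4})$ in the maximum norm.
- The noise before time $t_1/4$ is smoothed by at least $c\ell$ kernels, for which $\sum_k|\hat K|^{c\ell}=O(1)$. It contributes $O(g^{-1/2})$ in probability.
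- The later noise contributes $O(N^{-c})$.
- The initial term tends uniformly to $P_\theta(\cdot-x_*)$ when $t\sim t_1$, by the local limit theorem. Here $\theta=\lim t_1R^2/3L^2$, and $P_\infty=1$.

By (6), the oscillation of the sum is $O(\ell^{-1/2})$ in probability.

For $n\le n_1$, Lemma 1 gives $\Lambda_n=x_0+O(\ell^{-10})$. Therefore $\sigma_{n+1}-x_0=m_0K(\sigma_n-x_0)+O(\ell^{-10})$. Also $\sigma_n-x_0=x_0K(1-\eta_{n-1})$, up to an error whose average modulus is $O(\ell^{-11})$. One application of $K$ turns that error into $O(\ell^{-10})$ in the maximum norm. Summing the geometrically growing $f_n$, we get

$$\sigma_{n_1}-x_0=u_{n_1}\big(P_\theta(\cdot-x_*)+o(1)\big),\qquad u_{n_1}\asymp\ell^{-6},\qquad r_{n_1}=O(u_{n_1}\ell^{-1/2}).$$

Define $t_L$ and $T_L$ as before. Equation (1) gives the limit in part (b).

The argument of Step 4 now gives $\|\Lambda_n-x_0\|\lesssim\ell^{-10}+\bar r_n\bar u_n$ and

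$$\bar r_{n+1}\le(m_0+C\bar u_n)\,\bar r_n+C\ell^{-10}.$$

Under the same inductive hypothesis, $\bar u_n\asymp u_{n_1}m_0^{n-n_1}$ has bounded sum. Thus $\bar r_n=O(\bar u_n\ell^{-1/2})$. Since $P_\theta$ is bounded below, each scan advances $H$ by $1+O(\ell^{-1/2})$ at every site. There are $O(\ln\ell)$ scans, so (18) holds here too.

### D. Final collapse and patch density

In both cases $T_L$ is tight and asymptotically continuous. So only a bounded number of further scans is needed before the right side of (18) is positive everywhere.

Fix $c>0$, and consider a site where $U_*(n-t_L+T_L)\ge c$. By induction over these scans, $\sigma_{n-1}$ and $\sigma_n$ are constant up to $o(1)$ within any distance $O(R)$ of it. By (4), every nearby box of side $R/2$ contains a positive density of survivors. Under either rule, no window from farther than $O(R/c)$ can then reach the site. Counting the nearby failures with (4) gives

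$$\sigma_{n+1}S(\sigma_n)=\sigma_nS(\sigma_{n-1})+o(1)=F_c+o(1).$$

Thus (18) persists at this site through the first scan at which $U_*<c$. Afterwards $S(\sigma_n)\le c+o(1)$, by monotonicity.

Letting $c\to0$ proves (2) for $n\ge n_1$. For $n\le n_1$, it follows from $\|\delta_n\|\to0$ and $u_{n_1}\to0$. This proves the Theorem. ∎

To prove the Corollary, consider the stage at which a fraction $\vartheta$ of scan $n$ has been removed. Put $U(i)=(1-\vartheta)S(\sigma_{n-1}(i))+\vartheta S(\sigma_n(i))$.

Cut the lattice into a fixed large number of cells. In each cell, round the profiles (2) and $\vartheta$ to a finite grid. This changes an arbitrarily small fraction of sites, and changing one site alters the number of clusters by at most $2d$. Each rounded configuration is independent percolation within a cell. The law of large numbers for cluster counts [16] therefore gives, uniformly in time,

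$$U=\langle U(i)\rangle+o(1),\qquad n_p=\langle n_r(U(i))\rangle+o(1).\tag{19}$$

If $\lambda=\infty$, the profile is flat, and $\mathcal D\to0$.

Next let $\lambda\to0$. Up to an additive constant, $T$ is a diverging multiple of a field whose level sets have measure zero. In case (a) this holds because the values at two distinct points differ almost surely. In case (b) the rescaled field converges to minus the squared distance from $x_*$.

So, once $U<U_c$, all but a vanishing fraction of the sample has local density near $U_c$ or near 0, uniformly in $n-t_L$. Equation (19) gives $n_p\to(U/U_c)\,n_r(U_c)$, and hence $\mathcal D\to\mathcal D_0$.

The first limit excludes $R_c/R_0\to\infty$ along any subsequence. The second gives $R_c\ge\lambda R_0$ for a small fixed $\lambda$. ∎

## IV. Discussions and conclusion

In one dimension, $n_r$ is concave. By (19), $\mathcal D$ is then asymptotically the area deficit used in Ref. [6], and Rule I is the rule simulated there. For that model and that measure, the exponent is $11/12$ and not $2/3$. The value $2/3$ was first obtained from a time interval [5], about which we make no claim.

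In the brittle region, $R_c$ is not a power of $L$ with a disorder-dependent exponent. The disorder enters only through the prefactor of $L/\sqrt{\ln L}$.

In two dimensions, $5/6\approx0.833$ lies close to the fitted value $0.85\pm0.01$. Our proof there is for a square window of fixed size. Reference [6] uses a rectangle defined by counting survivors, and expects such details not to affect the scaling. We have not proved this equivalence.

The results are asymptotic. Since $L/R_0=N^{1/12}$ grows very slowly in the quasi-brittle case, simulations may show different effective exponents. We have not treated the marginal disorder $\beta=\beta_1$, ranges far below $R_0$, or the boundaries defined by temporal correlation.

In conclusion, the nucleation–percolation line is determined up to a constant factor for every $\beta\ne\beta_1$. Along it, the sample remains macroscopically uniform until the last avalanche. Spatial correlation then appears because different regions collapse at different times, with the statistics given by the Theorem.

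## Appendix

The table summarizes the boundaries.

| Boundary | Disorder | Reported in Ref. [6] | Proved here | Time shift $T$ |
|---|---|---|---|---|
| A–C, F–E, $d=1$ | $\beta>\beta_1$ | $L^{2/3}$ | $L^{11/12}$ | Gaussian, Eq. (3) |
| A–C, F–E, $d=2$ | $\beta>\beta_1$ | $L^{0.85}$ (A–C) | $L^{5/6}$ (Rule II) | Gaussian, Eq. (3) |
| B–D, $d=1,2$ | $\beta<\beta_1$ | $L^{\zeta(\beta)}$ | $L/\sqrt{\ln L}$ | $\log_{m_0}P_\theta$ |

For $p\propto1/x$ and $\beta>\beta_1$, the constants are explicit. We have $U_*(t)=(\beta_1/\beta)z(t)$ for $t\le0$, where $z(t+1)=1+\ln z(t)$ and $z(0)=0$, and

$$\alpha^2v=\frac\beta{\beta_1}\int_1^{\beta/\beta_1}\frac{e^{2-2z}}{z^2}\,dz .$$

In the brittle case, $m_0=\beta_1/\beta$.
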